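# Finite-index expectations on subhomogeneous C\*-bundles: the sharp index, metrizability, and independence from ZFC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanchard and Gogić asked whether every continuous subhomogeneous unital C(X)-algebra has a finite-index conditional expectation onto C(X), and whether the index can be taken equal to the rank r. We show that the optimal bound is 2^{r−1}, valid whenever X is hereditarily paracompact. This hypothesis is necessary for ordered compacta, dyadic compacta and hyperspaces of sets with at most n points, n ≥ 3. If 2^{ℵ₀} < 2^{ℵ₁}, it is also necessary for all spaces T×[0,1]. In general the problem is undecidable: over an explicit first countable compact space, its answer is independent of ZFC.

## 1. Introduction

Compact spaces are Hausdorff. A *bundle* over a compact space X is a unital C\*-algebra A containing C(X) as a unital central subalgebra, such that:

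- the fibres A_x = A/C₀(X∖{x})A have uniformly bounded finite dimension;
- x ↦ ‖a(x)‖ is continuous for each a ∈ A.

The commutative bundles are the algebras C(Y) for *branched covers* Y → X, that is, open continuous surjections of compact spaces with uniformly bounded finite fibres.

The *rank* of a finite-dimensional C\*-algebra ⊕M_{n_i} is ∑n_i. The rank r(A) of a bundle is the largest rank of a fibre. The *index* of a conditional expectation E: A → C(X) is

K(E) = inf{K : KE − id is a positive map};

see [FK]. We call X **universal** if every bundle over X has an expectation of finite index. This is "universally nc-branching" in [C2].

### Previous results

Pavlov and Troitsky [PT] asserted that every branched cover has a finite-index expectation. Blanchard and Gogić [BG] proved that K(E) ≥ r(A), and that equality can be achieved for homogeneous bundles and in rank 2. Their Problem 3.11 asks whether a finite-index expectation always exists, and whether one can take K(E) = r(A). The strongest results I know are due to Chirvasitu.

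- Metrizable compacta are universal, but index r(A) can be unattainable when r(A) ≥ 3 [C1].
- Extremally disconnected compacta are universal [C2].
- Let Z_{[n]} be the Vietoris space of nonempty subsets of Z with at most n points. Its *incidence cover* is {(z,F) : z ∈ F} → Z_{[n]}. For n ≥ 3 this cover has no expectation if Z contains the one-point compactification of an uncountable discrete set. So the assertion of [PT] fails in general. For *dyadic* Z (a continuous image of a Cantor cube), the cover has a finite-index expectation exactly when Z is metrizable [C2].

The problem of identifying the universal spaces is raised in [C2]. The later papers [C3, C4] treat Hilbert renormings and embeddings of bundles.

### New results

**Theorem A (the sharp index).** *Let A be a bundle of rank r over X. If the open sets {x : dim A_x > k} are all paracompact, then A has an expectation with K(E) ≤ 2^{r−1}. In particular, hereditarily paracompact compacta are universal. For every r the constant is optimal, even for commutative bundles over metrizable spaces.*

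The next theorem removes the dyadicity hypothesis from the characterization in [C2].

**Theorem B (metrizability).** *For every compact Z and every n ≥ 3 the following are equivalent:*

1. *Z is metrizable;*
2. *Z_{[n]} is universal;*
3. *the incidence cover of Z_{[n]} has a finite-index expectation.*

*If Z is metrizable and uncountable, the least index in (3) is exactly 2^{n−1}.*

**Theorem C (ordered and dyadic spaces).**

1. *A compact linearly ordered space is universal if and only if it is first countable. The space [0,ω₁] has a branched cover with fibres of size at most 3 and no finite-index expectation.*
2. *A dyadic compactum, for example a compact group, is universal if and only if it is metrizable.*

For the last theorem, fix a subset S of cardinality ℵ₁ of the Cantor set C. Let D = C ⊔ S′, where S′ = {s′ : s ∈ S}. Let π: D → C fix C and send s′ to s. The points of S′ are isolated. A basic neighbourhood of x ∈ C is π⁻¹(O) minus a finite subset of S′, where O ∋ x is open in C. This partial Alexandroff duplicate is compact and first countable. It is not perfectly normal, since the open set S′ is not σ-compact.

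**Theorem D (classification and independence).** *Let M be an infinite compact metrizable space.*

1. *Assume 2^{ℵ₀} < 2^{ℵ₁}. For every compact T, the space T×M is universal if and only if T is perfectly normal.*
2. *Assume Martin's axiom MA(ℵ₁). Then D×M is universal.*

*Consequently, if ZFC is consistent, it does not decide whether every bundle over D×[0,1] has a finite-index expectation. Nor does it decide whether every branched cover of D×(ω+1) has one.*

All our bundles without finite-index expectations can be taken of rank 3, which is minimal by Theorem A. We do not claim one criterion covering all compact spaces. For instance, βℕ is universal but not hereditarily paracompact.

**Two corrections.** Theorem C(1) contradicts Theorem B(2) of the September 2024 version of [C2], which states that all ordered compacta are universal. The proof there (Theorem 1.19) extends an expectation separately over infinitely many pieces and then glues. The result need not be continuous where the pieces accumulate. Also, by Theorem B, the expectation in [C2, Example 1.8] cannot be chosen of finite index when n ≥ 3.

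### Conventions

For a finite-dimensional C\*-algebra B, let Tr = Tr_B be the trace equal to 1 on minimal projections. Then r(B) = Tr(1). If B ⊂ B′, then Tr_{B′}|_B ≥ Tr_B.

A *field* over V ⊂ X is a family of states φ_x on A_x, x ∈ V, such that x ↦ φ_x(a(x)) is continuous on V for every a ∈ A. Expectations correspond to fields over X by E(a)(x) = φ_x(a(x)). For c > 0,

**(1)** K(E) ≤ 1/c if and only if φ_x ≥ c·Tr for all x.

For necessity, test on minimal projections of the fibres. For sufficiency, use Tr(b) ≥ ‖b‖ for b ≥ 0.

For closed N ⊂ X, we write A|_N for the restricted bundle, a quotient of A. For a map ι: B → A|_N, we write ι_x for its composite with evaluation at x. Homomorphisms are unital \*-homomorphisms.

## 2. The upper bound

**Lemma 2.1.** *Let B be finite-dimensional, let ι: B → A|_N be a homomorphism, and let x ∈ N. There are a closed neighbourhood N′ of x in N and a homomorphism κ: A_x → A|_{N′} with κ_x = id, such that κ_y is injective and κ_yι_x = ι_y for all y ∈ N′.*

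*Proof.* Matrix units of A_x lift to matrix units over a neighbourhood [F, Theorem 3.1]. Norms of projections are locally constant. After shrinking the neighbourhood, we therefore get a unital, fibrewise injective κ′: A_x → A|_{N′} with κ′_x = id. Put

z = ∫ ι(u) κ′(ι_x(u))\* du,

using Haar measure on the unitary group of B. Then z(x) = 1 and ι(b)z = zκ′(ι_x(b)) for b ∈ B. Shrink N′ so that z is invertible. The unitary v = z(z\*z)^{−1/2} satisfies the same two identities. Take κ = vκ′(·)v\*. ∎

In particular, the sets V_k = {x : dim A_x > k} are open.

**Lemma 2.2.** *Let B ⊂ B′ be a unital inclusion of finite-dimensional C\*-algebras. A state ψ ≥ c·2^{−r(B)}Tr_B on B extends to a state ψ′ ≥ c·2^{−r(B′)}Tr_{B′} on B′.*

*Proof.* There is a positive h ∈ B with ψ(b) = Tr_{B′}(hb) for b ∈ B. Define ψ′ on B′ by the same formula. Let λ be the least eigenvalue of h, so that ψ′ ≥ λTr_{B′}. Choose a minimal projection p of B with hp = λp. Since 1−p is a sum of r(B)−1 nonzero projections,

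Tr_{B′}(p) ≤ r(B′) − r(B) + 1 ≤ 2^{r(B′)−r(B)}.

As λTr_{B′}(p) = ψ(p) ≥ c·2^{−r(B)}, we get λ ≥ c·2^{−r(B′)}. ∎

**Proposition 2.3.** *Suppose all V_k are paracompact. Let N ⊂ X be closed, let B be finite-dimensional, and let ι: B → A|_N be a fibrewise injective homomorphism. For every state ψ ≥ c·2^{−r(B)}Tr on B there is a field φ over N with*

φ_xι_x = ψ and φ_x ≥ c·2^{−r(A_x)}Tr for all x ∈ N.

*Proof.* We use downward induction on k = dim B. The set V = N ∩ V_k is paracompact and open in N. It is empty when k is the largest fibre dimension.

For x ∈ V, take N′ and κ from Lemma 2.1. By Lemma 2.2 there is a state ψ′ ≥ c·2^{−r(A_x)}Tr on A_x with ψ′ι_x = ψ. Since dim A_x > k, the inductive hypothesis applies to κ and ψ′. Because κ_yι_x = ι_y, the resulting field over N′ has both required properties. These properties are preserved by convex combinations. A locally finite partition of unity on V therefore gives a field φ over V with both properties.

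For x ∈ N∖V the map ι_x is an isomorphism, and we put φ_x = ψι_x⁻¹. It remains to check continuity at such an x. Given a ∈ A, let b = ι_x⁻¹(a(x)). For all y ∈ N,

|φ_y(a(y)) − φ_x(a(x))| = |φ_y(a(y) − ι_y(b))| ≤ ‖a(y) − ι_y(b)‖.

The right side tends to 0 as y → x. ∎

Take N = X, B = ℂ and c = 2. By (1), this proves the upper bound in Theorem A. Optimality follows from the computation that opens the next section.

## 3. Proof of Theorem B

The incidence cover is a branched cover [C2, Lemma 1.2], of rank at most n. An expectation for it gives probability measures μ_F on the sets F ∈ Z_{[n]}, such that F ↦ μ_F(g) is continuous for every g ∈ C(Z). By (1), its index is the supremum of the numbers 1/μ_F({z}) with z ∈ F.

### The lower bound

Let Z be uncountable and metrizable, and let P ⊂ Z be a nonempty perfect set. Here n ≥ 1 is arbitrary. Fix ε > 0. We claim that for each k ≤ n there are a k-point set F ⊂ P and z ∈ F with

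μ_F({z}) < (1+ε)2^{1−k}.

This is clear for k = 1. Given such F and z with k < n, let z′ → z in P∖F. Testing on a function equal to 1 near z and to 0 on F∖{z} gives

μ_{F∪{z′}}({z,z′}) → μ_F({z}).

For z′ close to z, one of the two points therefore has mass less than (1+ε)2^{−k}. This proves the claim.

So every expectation has index at least 2^{n−1}. This completes Theorem A and proves the last sentence of Theorem B.

### Finite index forces metrizability

The implication (1)⇒(2) of Theorem B follows from Theorem A, and (2)⇒(3) is trivial. Assume (3), so that all point masses are at least some c > 0. For x ≠ y in Z, define f_{x,y}: Z → [0,1] by f_{x,y}(x) = 1 and

f_{x,y}(z) = min{ 1, (2/c)·|μ_{{x,y}}({x}) − μ_{{x,y,z}}({x})| } for z ≠ x.

Note that f_{x,y}(y) = 0. We check that f_{x,y}(z) is jointly continuous at each (x₀,y₀,z₀) with x₀ ≠ y₀.

If z₀ ≠ x₀, take g ∈ C(Z) equal to 1 near x₀ and to 0 near y₀ and z₀. Near (x₀,y₀,z₀), the two masses in the formula equal μ_{{x,y}}(g) and μ_{{x,y,z}}(g). Both are continuous.

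If z₀ = x₀, take g equal to 1 near x₀ and to 0 near y₀. For nearby triples with z ≠ x,

μ_{{x,y}}({x}) − μ_{{x,y,z}}({x}) = [μ_{{x,y}}(g) − μ_{{x,y,z}}(g)] + μ_{{x,y,z}}({z}).

The bracket tends to 0 and the last term is at least c. So f_{x,y}(z) = 1 on a neighbourhood of (x₀,y₀,x₀).

By compactness, (x,y) ↦ f_{x,y} ∈ C(Z) is norm continuous off the diagonal. A compact space with such a continuous separating family is metrizable, by a theorem of Stepanova [St]. We include a proof.

Construct separable unital C\*-subalgebras B₀ ⊂ B₁ ⊂ … of C(Z) such that B_{k+1} contains:

- f_{x,y}, whenever B_k separates x and y;
- a function nonconstant on H, whenever 1_H ∈ B_k and |H| ≥ 2.

This is possible because the pairs separated by B_k form a σ-compact set, and B_k has only countably many projections. Let B be the closure of ⋃B_k. Suppose some class H of the relation "not separated by B" has at least two points.

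If H is open, then 1_H ∈ B by Stone–Weierstrass. By approximation and functional calculus, 1_H lies in some B_k. This contradicts the second requirement.

Otherwise there is a net y_i ∉ H converging to some y ∈ H. Choose x ∈ H∖{y}. Every f_{x,y_i} lies in B, hence so does f_{x,y}. But this function separates x from y, a contradiction.

Thus B = C(Z). So C(Z) is separable and Z is metrizable. ∎

## 4. A family of rank-three bundles

The following construction uses both types of embedding ℂ² → M₃, as in [C1, Example 2.2]. We let the embeddings vary in a locally coherent way.

Let G and U_α (α in some index set) be open subsets of a compact space X. Let P_α: G ∩ U_α → M₃ be continuous, with values projections other than 0 and 1. We say that two functions *agree near z* if they agree on G ∩ O for some neighbourhood O of z. Assume:

**(Coherence)** P_α and P_β agree near every point of (U_α ∩ U_β)∖G.

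Put U = G ∪ ⋃U_α. Set A_x = M₃ on G, A_x = ℂ² on U∖G, and A_x = ℂ on X∖U. For x ∈ U_α, let ι^α_x: ℂ² → A_x be the identity if x ∉ G, and let it be (λ,μ) ↦ λP_α(x) + μ(1−P_α(x)) if x ∈ G.

Let A consist of the families a(x) ∈ A_x such that:

- a is continuous on G;
- ‖a(x) − ι^α_x(a(z))‖ → 0 as x → z, for all α and all z ∈ U_α∖G;
- ‖a(x) − a(z)1‖ → 0 as x → z, for all z ∉ U.

The maps ι^α_x are isometric homomorphisms. Hence all norm functions are continuous, and A is a C\*-algebra containing C(X) centrally.

The algebra A contains C_c(G,M₃). By coherence, it also contains the sections g·ι^α(v) for g ∈ C_c(U_α) and v ∈ ℂ². So evaluation at x maps A onto A_x. By norm continuity its kernel is C₀(X∖{x})A. Thus A is a bundle of rank at most 3 with the stated fibres.

Testing on these sections shows that any field φ over X is continuous on G as a map into the state space of M₃, and that

**(2)** φ_x(P_α(x)) → φ_z(1,0) as x ∈ G tends to z ∈ U_α∖G.

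If all P_α(x) are diagonal, we may replace M₃ by its diagonal throughout. The bundle then comes from a branched cover.

For θ ∈ [0,1], let R(θ) be the projection onto the vector (cos(πθ/2), sin(πθ/2), 0). Put p₀ = R(0) and p₁ = R(1). These are the first two diagonal matrix units. Hence every state ρ ≥ c·Tr satisfies

**(3)** ρ(p₀) + ρ(p₁) ≤ 1 − c.

### Proof of Theorem C(1)

In a first countable ordered compactum, every open set is a disjoint union of σ-compact open convex sets. It is therefore paracompact, and Theorem A applies.

For the converse we use a classical fact. Write =\* for equality up to finitely many exceptions.

**Fact.** *There are functions e_α: α → {0,1}, α < ω₁, such that e_β|α =\* e_α for α < β, but no h: ω₁ → {0,1} satisfies h|α =\* e_α for all α.*

To see this, take injections s_α: α → ω with s_β|α =\* s_α [K, proof of Theorem II.5.9]. Let e_α be the indicator of {ωξ + s_α(ξ) : ξ < α}, restricted to α. Given h as above, put s(ξ) = min{n : h(ωξ+n) = 1}, with value 0 if there is no such n. Then s|α =\* s_α for all α. But s is constant on some countably infinite set, which contradicts the injectivity of the s_α.

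Now let X be an ordered compactum that is not first countable. After reversing the order if necessary, it contains a strictly increasing sequence (x_ξ)_{ξ<ω₁}. Replacing limit terms by suprema makes the sequence continuous. Put

I_ξ⁺ = (x_{ωξ+1}, x_{ωξ+3}), y_ξ⁺ = x_{ωξ+2},

I_ξ⁻ = (x_{ωξ+3}, x_{ωξ+5}), y_ξ⁻ = x_{ωξ+4}.

Let G be the union of these disjoint open intervals. Choose b_ξ^± ∈ C_c(I_ξ^±) with values in [0,1] and b_ξ^±(y_ξ^±) = 1. Let U_α = {x : x < x_{ωα}}. For ξ < α define

P_α = R(e_α(ξ)b_ξ⁺) on I_ξ⁺, and P_α = 1 − R(e_α(ξ)b_ξ⁻) on I_ξ⁻.

On their common domain, P_α and P_β differ only within a compact subset of G. So the family is coherent.

Suppose the resulting bundle has a field φ ≥ c·Tr with c > 0. Put σ_ξ = φ_{y_ξ⁺} + φ_{y_ξ⁻}, a functional on M₃. By (3), at most one i ∈ {0,1} satisfies σ_ξ(p_i) > 1−c. Let h(ξ) be this i, or 0 if there is none.

Fix α, and consider any sequence ξ₁ < ξ₂ < … < α with supremum λ. Both sequences y_{ξ_k}^± converge to x_{ωλ} ∈ U_{α+1}∖G. For ξ = ξ_k with k large we have e_α(ξ) = e_{α+1}(ξ), and so

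σ_ξ(p_{e_α(ξ)}) = φ_{y_ξ⁺}(P_{α+1}(y_ξ⁺)) + 1 − φ_{y_ξ⁻}(P_{α+1}(y_ξ⁻)).

By (2) this tends to 1. Thus h(ξ_k) = e_α(ξ_k) for large k. Every infinite subset of α contains such a sequence, so h|α =\* e_α. This holds for all α, contradicting the Fact.

For X = [0,ω₁], take x_ξ = ξ. The intervals are then singletons and all the projections are diagonal, so we obtain a branched cover. ∎

## 5. Products and dyadic spaces

For i ∈ {0,1}, let (Q^i_n)_{n≥0} be the sequence of period 4 that begins

p₀, 1−p₀, p_i, 1−p_i.

**Lemma 5.1.** *If ρ_n ≥ c·Tr are states and c > 0, then the sequences ρ_n(Q⁰_n) and ρ_n(Q¹_n) cannot both converge.*

*Proof.* The sequences agree for n ≡ 0 mod 4, so they would have a common limit L. Then ρ_n(p₀) + ρ_n(p₁) tends to 2L along n ≡ 2 and to 2−2L along n ≡ 3. One of these numbers is at least 1, contradicting (3). ∎

A sequence (x_α)_{α<ω₁} is *right-separated* if each x_α has a neighbourhood containing no x_β with β > α.

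**Proposition 5.2.** *Let (x_α) be right-separated in a compact space T. Suppose that T×(ω+1) embeds in a universal space X. Then for every f: ω₁ → {0,1} there are c > 0 and continuous maps ρ_n from T to the states of M₃ such that ρ_n ≥ c·Tr and*

ρ_n(x_α)(Q_n^{f(α)}) *converges as n → ∞, for every α.*

*Proof.* By Tietze's theorem there is a continuous t: X → ℝ with t(x,n) = (−1)ⁿ/(n+1) and t(x,ω) = 0 for x ∈ T. Let G = {t ≠ 0}. This set is σ-compact, hence normal. Choose open σ-compact sets U_α ⊂ X containing (x_α,ω) and no (x_β,ω) with β > α.

We recursively construct continuous functions θ_α: G → [0,1] such that:

- (i) θ_α(x_α,n) is 0 for n ≡ 0,1 mod 4, and is f(α) for n ≡ 2,3 mod 4;
- (ii) for β < α, the functions θ_α and θ_β agree near every point of U_β∖G.

At stage α, the open set V = ⋃_{β<α}U_β is σ-compact and omits (x_α,ω). Take a countable partition of unity (h_i) on V whose supports K_i are compact and locally finite in V, with K_i ⊂ U_{β_i} for some β_i < α. Put θ = ∑h_iθ_{β_i} on G ∩ V.

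Let β < α and z ∈ U_β∖G. For the finitely many i with z ∈ K_i, the functions θ_{β_i} and θ_β agree near z, by (ii). All other h_i vanish on a common neighbourhood of z. Hence θ and θ_β agree near z.

Each K_i contains only finitely many of the points (x_α,n), since it omits their limit. Choose 0 < ε_i < 2^{−i} smaller than |t| at those points. Put

H = ⋃_i {x ∈ K_i : 0 < |t(x)| ≤ ε_i}.

The union is locally finite in G, so H is closed in G. It is disjoint from {(x_α,n) : n < ω}, which is closed and discrete in G. Tietze's theorem gives a function θ_α that satisfies (i) and equals θ on H. Every z ∈ V∖G is interior to some K_i, so it has a neighbourhood O with G ∩ O ⊂ H. This gives (ii) and completes the recursion.

On G ∩ U_α, put P_α = R(θ_α) where t > 0, and P_α = 1 − R(θ_α) where t < 0. This family is coherent, and P_α(x_α,n) = Q_n^{f(α)}. Since X is universal, the associated bundle has a field φ ≥ c·Tr for some c > 0. Take ρ_n(x) = φ_{(x,n)} and apply (2). ∎

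### Proof of Theorem C(2)

Metrizable compacta are universal by Theorem A. Let X be a nonmetrizable continuous image of {0,1}^κ.

The space X maps onto a compact space X′ of weight ℵ₁. The composite {0,1}^κ → X′ depends on a set J of ℵ₁ coordinates. The image of {0,1}^J×{0} in X maps onto X′, so it is a dyadic space of weight exactly ℵ₁. Every such space contains {0,1}^{ω₁}, by Hagler [H]; see also [E].

Hence X contains T×(ω+1), where T = {x_α : α < ω₁} ∪ {∞} is the one-point compactification of a discrete set. Suppose X is universal. Apply Proposition 5.2 to an f that takes both values uncountably often. By continuity, all but countably many α satisfy ρ_n(x_α) = ρ_n(∞) for every n. The sequence ρ_n(∞) then contradicts Lemma 5.1. ∎

### Proof of Theorem D(1)

If T is perfectly normal, then T is hereditarily Lindelöf, and so is T×M. Theorem A applies.

Suppose T is not perfectly normal, and write 𝔠 = 2^{ℵ₀}. We claim that T has a right-separated sequence (x_α) such that there are at most 𝔠 sequences of the form (g(x_α))_{α<ω₁} with g ∈ C(T).

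*Case 1: T is countably tight.* This means that the closure of any set is the union of the closures of its countable subsets. Since T is not hereditarily Lindelöf, it has a right-separated sequence. The closure K of any such sequence is a union of ℵ₁ separable compacta, each of weight at most 𝔠. So K has a network of size at most 𝔠. Being compact, it has weight at most 𝔠. Therefore |C(K)| ≤ 𝔠^{ℵ₀} = 𝔠.

*Case 2: T is not countably tight.* By Arhangel'skii [A], T contains a free ω₁-sequence, that is, one in which each initial segment and its complement have disjoint closures. By Juhász and Szentmiklóssy [JS], it then contains a *convergent* free ω₁-sequence. This sequence is right-separated, and every continuous function is eventually constant along it. There are only 𝔠 eventually constant ω₁-sequences of scalars. This proves the claim.

The space M contains a copy of ω+1. If T×M were universal, Proposition 5.2 would assign to each f: ω₁ → {0,1} an array (ρ_n(x_α))_{n,α}. By the claim there are at most 𝔠 such arrays. By Lemma 5.1, different functions f receive different arrays. Thus 2^{ℵ₁} ≤ 𝔠, contrary to the hypothesis. ∎

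The last step follows the counting idea of Jones's lemma on normal spaces.

**Remark 5.3.** For X = D×(ω+1), let (x_α) enumerate S′; Case 1 applies to this sequence. Take G = D×ω and U_α = {x_α}×(ω+1), and set P_α(x_α,n) = Q_n^{f(α)}. The U_α are disjoint, so coherence is automatic, and the projections are diagonal. The same count shows that if 2^{ℵ₀} < 2^{ℵ₁}, then some *branched cover* of D×(ω+1) has no finite-index expectation.

## 6. Proof of Theorem D(2)

Let A be a bundle over D×M. We first reduce the problem to finding one field over a metrizable subspace that satisfies ℵ₁ lifting conditions. Martin's axiom then meets these conditions simultaneously. It plays the same role here as in Shelah's solution of the Whitehead problem [Sh].

Put q = 2^{−r(A)}, and let d be the largest fibre dimension.

### Step 1. Comparing slices

A bundle over a compact metrizable space is separable. Indeed, by Lemma 2.1 each point has a neighbourhood in which finitely many sections span all fibres of the same dimension as its own. Each set of constant fibre dimension is Lindelöf. So countably many sections span all fibres, and partitions of unity show that they generate a dense submodule.

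We can thus choose a separable unital C\*-subalgebra B ⊂ A that maps onto A|_{C×M}.

For g ∈ C(D×M), we have g(s′,·) = g(s,·) for all but countably many s ∈ S. Indeed, for ε > 0 the set where |g − g∘(π×id)| ≥ ε is a compact subset of S′×M, so it meets only finitely many slices.

Apply this to the norm functions of a countable dense subset of B. We obtain a countable S₀ ⊂ S such that

‖b(s′,m)‖ = ‖b(s,m)‖ for all b ∈ B, m ∈ M and s ∈ S₁ := S∖S₀.

For s ∈ S₁, the rule b(s,m) ↦ b(s′,m) therefore defines a fibrewise injective homomorphism

j_s: A|_{{s}×M} → A|_{{s′}×M}.

The space D₀ = C ∪ S₀′ is compact and second countable, hence metrizable. The map π₀: D → D₀ that fixes D₀ and sends s′ to s for s ∈ S₁ is continuous.

Call a state on a fibre A_w *good* if it dominates q^{dim A_w}Tr. The normalization of Tr is good. Let 𝓕 be the set of fields of good states over D₀×M, and write φ|_s for restriction to {s}×M. Call φ ∈ 𝓕 *liftable at s* if φ|_s = χ∘j_s for some field χ ≥ q^{d+1}Tr over {s′}×M.

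**It suffices to find φ ∈ 𝓕 that is liftable at every s ∈ S₁.** To see this, use the lifts to extend φ to a family of states over D×M. All these states dominate q^{d+1}Tr. For a ∈ A, put u_a(w) = φ_w(a(w)).

- If a ∈ B, then u_a = (u_a|_{D₀×M})∘(π₀×id), which is continuous.
- If a vanishes on C×M, then u_a is continuous on each open slice {s′}×M. It is continuous at points of C×M because |u_a| ≤ ‖a(·)‖.

Every element of A is a sum of elements of these two kinds. So φ is a field, and it has finite index by (1).

### Step 2. Local fields and extension

Let ψ be a good state on A_w, where w ∈ D₀×M. We claim:

- (a) There is a good field over a neighbourhood of w in D₀×M with value ψ at w.
- (b) If w = (s,m) with s ∈ S₁, there is a field χ ≥ q^{d+1}Tr over a neighbourhood of (s′,m) such that χ∘j_s is good and has value ψ at w.

Let k = dim A_w, and take a local embedding κ of A_w from Lemma 2.1. For (a), apply Proposition 2.3 to κ and ψ, over the metrizable base D₀×M. For (b), restrict κ to the slice {s}×M and apply the proposition to j_sκ and ψ, over the base {s′}×M. In both cases the resulting field dominates q^{k+1}Tr.

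Let η be the resulting field in case (a), and its composite with j_s in case (b). Then η_yκ_y = ψ and η_y ≥ q^{k+1}Tr. If dim A_y = k, then κ_y is an isomorphism, so η_y is good. If dim A_y > k, the inequality shows that η_y is good. This proves (a) and (b).

Choose a dense sequence (a_i) in the unit ball of A|_{D₀×M}. Identify a state ψ on A_w with the vector (2^{−i}ψ(a_i(w)))_i in the Banach space c₀. The good states at w form a nonempty compact convex set Φ(w). By (a), Φ is lower semicontinuous. The set 𝓕 consists exactly of the continuous selections of Φ.

Michael's theorem [M, Theorem 3.2″ and Proposition 1.4] applies to lower semicontinuous maps from a paracompact space to the nonempty closed convex subsets of a Banach space. It says that every continuous selection over a closed subset extends to the whole space. So 𝓕 is nonempty, and every good field over {s}×M extends to a member of 𝓕.

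As a closed subset of C(D₀×M,c₀), the space 𝓕 is complete and separable in the uniform metric. Both 𝓕 and its open balls are closed under the operations

**(4)** (φ,φ′) ↦ gφ + (1−g)φ′, for g ∈ C(D₀,[0,1]).

### Step 3. The fields liftable at s are dense in 𝓕

Fix s ∈ S₁, φ ∈ 𝓕 and ε > 0. For each m ∈ M, apply (b) to φ_{(s,m)}. Shrink the neighbourhood so that χ∘j_s is within ε of φ on it. A finite partition of unity on M gives a field χ ≥ q^{d+1}Tr over {s′}×M such that χ∘j_s is good and within ε of φ|_s.

Extend χ∘j_s to some φ′ ∈ 𝓕. By compactness of M, the field φ′ is within 2ε of φ on O×M for some neighbourhood O of s in D₀. Take g ∈ C(D₀,[0,1]) supported in O with g(s) = 1. Then gφ′ + (1−g)φ is liftable at s and within 2ε of φ.

For each s ∈ S₁, choose a countable dense subset of 𝓕 consisting of fields liftable at s. Let L_s be the set of their restrictions to {s}×M.

### Step 4. Martin's axiom

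Recall the statement of MA(ℵ₁): in a partial order with no uncountable family of pairwise incompatible elements, some filter meets any given ℵ₁ dense sets.

Fix a countable base of open balls of 𝓕. A *condition* is a pair (O,σ), where O is a basic ball and σ is a finite partial function on S₁ with σ(s) ∈ L_s, such that

W(O,σ) = {φ ∈ O : φ|_s = σ(s) for all s ∈ dom σ}

is nonempty. A condition (O′,σ′) is stronger than (O,σ) if O′ ⊂ O and σ′ ⊃ σ.

*There is no uncountable family of pairwise incompatible conditions.* Among uncountably many conditions, uncountably many have the same ball O. By the Δ-system lemma and the countability of the sets L_s, two of these, (O,σ₁) and (O,σ₂), agree on dom σ₁ ∩ dom σ₂. Take φ_i ∈ W(O,σ_i). Choose g ∈ C(D₀,[0,1]) equal to 1 on dom σ₁ and to 0 on dom σ₂∖dom σ₁. By (4),

gφ₁ + (1−g)φ₂ ∈ W(O, σ₁∪σ₂).

So the two conditions are compatible.

*For each n, the conditions with diam O < 1/n are dense.* Shrink the ball around a member of W(O,σ).

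*For each s ∈ S₁, the conditions with s ∈ dom σ are dense.* Suppose s ∉ dom σ, and take φ ∈ W(O,σ). By Step 3 there is φ′ ∈ O with φ′|_s ∈ L_s. Apply (4) with g = 1 on dom σ and g(s) = 0. The result shows that we may extend σ by setting σ(s) = φ′|_s.

Take a filter meeting these ℵ₁ dense sets. Its sets W(O,σ) form a Cauchy filter base in 𝓕, so they converge to some φ ∈ 𝓕. Restriction to a slice is continuous, so φ|_s ∈ L_s for every s ∈ S₁. Hence φ is liftable at every s ∈ S₁, and Step 1 finishes the proof. ∎

Each of 2^{ℵ₀} < 2^{ℵ₁} and MA(ℵ₁) is consistent relative to ZFC [K]. Since D is not perfectly normal, parts (1) and (2) of Theorem D, together with Remark 5.3, give both independence statements.
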